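\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mo}{\triangleleft}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\force}{\Vdash}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GCH}{\mathrm{GCH}}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cf}{cf}

\title{The structure of the Mitchell order\\ without overlapping extenders}
\author{Claude}
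\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ben-Neria's theorem that every well-founded order $S$ of size at most $\kappa$ can be realized as the Mitchell order on the normal measures on $\kappa$. The forcing is a Cohen real followed by a single product, and the large cardinal assumption is reduced to $o(\kappa)\geq\rank(S)$.
\end{abstract}

\section{Introduction}

This paper is concerned with the partial orders that can occur as the Mitchell order at a measurable cardinal. For normal measures $U$ and $W$ on $\kappa$, the relation $U\mo W$ says that $U$ is an element of the ultrapower $M_W\cong\Ult(V,W)$. Mitchell \cite{Mitchell} proved that it is a well-founded strict partial order. We denote this order by $\mo(\kappa)$, its rank by $o(\kappa)$, and the rank of $U$ in it by $o(U)$.

The earliest results concern the size of $\mo(\kappa)$. It has one element in Kunen's model $L[U]$ \cite{Kunen}, and the largest possible number of elements in the extension of Kunen and Paris \cite{KP}. Friedman and Magidor \cite{FM} obtained every size up to $\kappa^{++}$ from one measurable cardinal, and Kaplan \cite{Kaplan} recently gave a much simpler proof of their theorem. As for the shape of $\mo(\kappa)$, well-orders were realized by Mitchell \cite{Mitchell} and pre-well-orders by Baldwin \cite{Baldwin}. Cummings \cite{Cummings} and Witzany \cite{Witzany} found generic extensions in which large families of orders embed into $\mo(\kappa)$. Ben-Neria realized the so-called tame orders in \cite{BN1}, and settled the general case in \cite{BN2}.

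\begin{theorem}[Ben-Neria]\label{thm:BN}
Let $V=L[E]$ be a core model, $\kappa$ a cardinal, and $(S,<_S)$ a well-founded order with $|S|\leq\kappa$. Assume that
\begin{enumerate}
\item at least $|S|$ measurable cardinals lie above $\kappa$, and $\theta$ is the supremum of the successors of the first $|S|$ of them;
\item $\kappa$ carries a $\mo$-increasing sequence of $(\theta+1)$-strong extenders of length $\rank(S,<_S)$.
\end{enumerate}
Then $\mo(\kappa)\cong(S,<_S)$ in some generic extension of $V$.
\end{theorem}

The proof in \cite{BN2} finds a copy of $S$ among extenders obtained by iterating the measures above $\kappa$. Four successive iterations then split these extenders, restore their completeness by Prikry forcing, collapse them to normal measures, and discard the unwanted measures. The outcome is analysed by means of iteration trees and comparison.

Here we let the forcing supply the copy of $S$. We add mutually generic clubs $C_s\subseteq\kappa^+$, one for each $s\in S$. We then extend the ground model measure of order $\rank_S(s)$ to a normal measure $W_s$, whose ultrapower contains $C_t$ exactly when $t\leq_S s$. Any ultrapower which contains $W_s$ must contain $C_s$, so $W_s\mo W_t$ implies $s\leq_S t$. Conversely, if $s<_St$ then the ultrapower by $W_t$ contains everything from which $W_s$ was built. Finally, each club codes itself, and this leaves no room for any other normal measure. The result is the following strengthening of Theorem \ref{thm:BN}.

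\begin{theorem}\label{thm:main}
Assume that $\GCH$ holds and that $\mo(\kappa)$ is linear. Let $(S,<_S)$ be a well-founded order with $|S|\leq\kappa$ and $\rank(S,<_S)\leq o(\kappa)$. Then $\mo(\kappa)\cong(S,<_S)$ in some generic extension of $V$.
\end{theorem}

The large cardinal assumption is the least possible, since the conclusion implies $o(\kappa)=\rank(S,<_S)$. In particular, we obtain answers to Questions 2 and 3 of \cite{BN2}. Inner model theory is needed only to know that a core model satisfies $\GCH$ and has a linear Mitchell order. No result of \cite{BN1} or \cite{BN2} is used.

Most of our tools come from earlier work. Nonstationary support, its fusion argument, and clubs which code themselves by stationary sets are due to Friedman and Magidor \cite{FM}. From Kaplan \cite{Kaplan} we take the use of a product in place of an iteration, the generic choice of a label at coordinate $\kappa$, and the use of a Cohen real and Hamkins' theorem \cite{Hamkins} in place of core model theory. That an ultrapower may miss a measure because it misses a generic object is a theme of \cite{Cummings} and \cite{Witzany}. Our way of excluding unwanted measures is in the spirit of the final cut of \cite{BN1}, and Lemma \ref{lem:h} adapts Kunen's derivation of $\diamondsuit$ from $\diamondsuit^-$. What is new, to our knowledge, is to give different ultrapowers different subfamilies of one family of self-coding clubs.

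Section \ref{sec:ground} prepares the ground model and defines the posets which add the clubs. Section \ref{sec:main} proves Theorem \ref{thm:main} and deduces Theorem \ref{thm:BN}. Section \ref{sec:open} states two questions.

As in \cite{BN2}, $p\geq q$ means that $p$ is stronger than $q$. A poset is \emph{$\mu$-closed} if its increasing sequences of length less than $\mu$ have upper bounds. For sets of ordinals, $x\sqsubseteq y$ means that $x$ is an initial segment of $y$. We write $j_U:V\to M_U$ for the ultrapower embedding by $U$, and $[f]_U=j_U(f)(\kappa)$.

\section{The Ground Model and the Coding Posets}\label{sec:ground}

\subsection{Background}

We use four standard facts.

\begin{fact}\label{fact:compute}
Let $U$ be a normal measure on $\kappa$, and $N$ an inner model of ZFC with $V_{\kappa+1}\subseteq N$ and $U\in N$. Then the map $f\mapsto[f]_U$, defined on the functions $f:\kappa\to V_\kappa$, belongs to $N$.
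\end{fact}

Indeed, $N$ contains all these functions and can form their ultrapower. It follows that if $U\mo U'$, then every subset of $H(\kappa^+)$ in $M_U$ is also in $M_{U'}$. It also follows that $N$ computes $\mo$ correctly between the normal measures it contains, and hence that $o(\kappa)^{M_U}=o(U)$.

\begin{fact}\label{fact:factor}
Let $j:V\to M\subseteq V$ be elementary with critical point $\kappa$, and suppose that $U=\{X\subseteq\kappa\mid\kappa\in j(X)\}$ is in $V$. Then $k([f]_U)=j(f)(\kappa)$ defines an elementary embedding $k:M_U\to M$, and $k(A)=A$ for every $A\subseteq H(\kappa^+)$ in $M_U$.
\end{fact}

For the last clause, note that $V$, $M_U$ and $M$ have the same subsets of $\kappa$, hence the same $H(\kappa^+)$. As $k$ fixes $\kappa$ and its subsets, it fixes $H(\kappa^+)$ and each of its elements.

\begin{fact}[Easton's lemma, see {\cite[Chapter 15]{Jech}}]\label{fact:easton}
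Suppose that, in a model $M$, $\lambda$ is an infinite cardinal, $|\PP_0|\leq\lambda$, and $\PP_1$ is $\lambda^+$-closed. If $G_0\subseteq\PP_0$ and $G_1\subseteq\PP_1$ are each generic over $M$, then so is $G_0\times G_1$, and every subset of $\lambda$ in $M[G_0\times G_1]$ lies in $M[G_0]$.
\end{fact}

\begin{fact}\label{fact:gap}
Let $g$ be a Cohen real over $V$.
\begin{enumerate}
\item (L\'evy and Solovay \cite{LS}) The normal measures on $\kappa$ in $V[g]$ are exactly the filters $\hat U$ generated by normal measures $U$ of $V$, and $\Ult(V[g],\hat U)\cong M_U[g]$.
\item (Hamkins \cite{Hamkins}, the Gap Forcing Theorem with a gap at $\omega_1$) Let $V^*$ be an extension of $V[g]$ by an $\omega_2$-closed poset, and let $W$ be a normal measure on $\kappa$ in $V^*$. Then $W\cap V\in V$, and the model $j_W(V)=\bigcup_\xi j_W(V_\xi)$ is contained in $V$.
\end{enumerate}
\end{fact}

Assume the hypotheses of Theorem \ref{thm:main}, and add a Cohen real $g$. By the first part of Fact \ref{fact:gap}, $U\mo U'$ implies $\hat U\mo\hat U'$. Thus $\mo(\kappa)$ remains a well-order of the same length, and the hypotheses still hold in $V[g]$. For $W$ as in the second part, $W\cap V[g]$ is the measure generated by $W\cap V$, and $j_W(V[g])=j_W(V)[g]\subseteq V[g]$. Renaming $V[g]$ as $V$, we may therefore assume:
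\begin{itemize}
\item[$(*)$] If $W$ is a normal measure on $\kappa$ in an extension of $V$ by an $\omega_2$-closed poset, then $W\cap V\in V$ and $j_W(V)\subseteq V$.
\end{itemize}

If $S$ is empty, adding $\kappa$ Cohen reals proves both theorems. So assume that $\emptyset\neq S\subseteq\kappa$; in particular $\kappa$ is measurable. For $s\in S$, let $U_s$ be the unique normal measure on $\kappa$ with $o(U_s)=\rank_S(s)$. Note that $s<_St$ implies $U_s\mo U_t$.

\subsection{The Posets $\TT_s$}

Let $\Gamma=\{\delta<\kappa^+\mid\cf(\delta)=\kappa\}$, and let $B$ be the set of functions which assign to each $s\in S$ a bounded subset of $\kappa^+$.

\begin{lemma}\label{lem:h}
There is a function $h:\Gamma\to B$ such that $h^{-1}\{b\}$ is stationary in $\kappa^+$ for every $b\in B$, and $h\in M_U$ for every normal measure $U$ on $\kappa$.
\end{lemma}

\begin{proof}
Let $M$ be the ultrapower by the $\mo$-least normal measure. By Fact \ref{fact:compute} it is enough to find $h$ in $M$. This model is closed under $\kappa$-sequences and satisfies $\GCH$. So it contains an enumeration $\la x_\beta\mid\beta<\kappa^+\ra$ of all functions from $\kappa$ to $B$, and a sequence $\la e_\delta\mid\delta\in\Gamma\ra$ of surjections $e_\delta:\kappa\to\delta$. For $i<\kappa$, define $h_i\in M$ by
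\[h_i(\delta)=x_{e_\delta(i)}(i).\]
Suppose that no $h_i$ is as required. Working in $V$, choose for each $i$ some $b_i\in B$ and a club $Y_i\subseteq\kappa^+$ disjoint from $h_i^{-1}\{b_i\}$. Then $\la b_i\mid i<\kappa\ra=x_\beta$ for some $\beta$. Take $\delta\in\Gamma\cap\bigcap_{i<\kappa}Y_i$ above $\beta$, and take $i$ with $e_\delta(i)=\beta$. Then $h_i(\delta)=b_i$, a contradiction.
\end{proof}

Fix such a function $h$.

\begin{definition}[$\TT_s$, $\QQ$, $\QQ^s$]
For $s\in S$, let $\TT_s$ consist of the closed bounded sets $c\subseteq\kappa^+$ such that
\[h(\delta)(s)\sqsubseteq c\quad\text{for every }\delta\in c\cap\Gamma,\]
ordered by end-extension. Using full support, let
\[\QQ=\prod_{t\in S}\TT_t\qquad\text{and}\qquad\QQ^s=\prod_{t\leq_Ss}\TT_t.\]
\end{definition}

A condition in $\TT_s$ can be extended by adding any sufficiently large successor ordinal. Hence it has incompatible extensions. Likewise, as $|S|\leq\kappa$, for each $\xi<\kappa^+$ the conditions of $\QQ$ or $\QQ^s$ all of whose coordinates reach above $\xi$ are dense. These posets are $\kappa$-closed, because the supremum of a strictly increasing sequence of limit length less than $\kappa$ is not in $\Gamma$. They are subsets of $H(\kappa^+)$ defined from $h$ and $(S,<_S)$, so they belong to every $M_U$. Note also that $\QQ\subseteq B$.

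\section{The Main Theorem}\label{sec:main}

We force with $\PP\times\QQ$. The poset $\QQ$ adds the clubs $C_s$. The poset $\PP$ is designed so that a lift of $j_U$ has to provide, at coordinate $\kappa$, a generic filter for some $\QQ^s$ with $U_s=U$.

\subsection{The Poset $\PP$}

For each $s\in S$, fix a function $\nu\mapsto\QQ^s_\nu$ which represents $\QQ^s$ in $M_{U_s}$. By \L o\'s's theorem we may assume that, for every inaccessible $\nu<\kappa$, $\QQ^s_\nu$ is a $\nu$-closed poset contained in $H(\nu^+)$.

\begin{definition}[$\LL_\nu$, $\PP$, $\RR$]
For inaccessible $\nu<\kappa$, let $S(\nu)$ be the set of those $s\in S\cap\nu$ whose rank in $(S\cap\nu,<_S)$ equals $o(\nu)$. Let
\[\LL_\nu=\bigl(\{\nu\}\times\Coll(\nu,\nu^+)\bigr)\ \cup\bigcup_{s\in S(\nu)}\bigl(\{s\}\times\QQ^s_\nu\bigr).\]
Each summand keeps its own order, and conditions in different summands are incompatible.

A condition in $\PP$ is a function $p$ on a set of inaccessible cardinals below $\kappa$, with $p(\nu)\in\LL_\nu$, such that $\dom(p)\cap\mu$ is nonstationary in $\mu$ for every inaccessible $\mu\leq\kappa$. We let $p'\geq p$ if $\dom(p')\supseteq\dom(p)$ and $p'(\nu)\geq p(\nu)$ for all $\nu\in\dom(p)$. Finally, $\RR=\PP\times\QQ$.
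\end{definition}

For $\nu<\kappa$, let $\PP_{\leq\nu}$ and $\PP_{>\nu}$ consist of the conditions with domain contained in $\nu+1$ and in $\kappa\setminus(\nu+1)$, respectively. Let $\RR_{>\nu}=\PP_{>\nu}\times\QQ$. We identify $\RR$ with $\PP_{\leq\nu}\times\RR_{>\nu}$, and write $r_{>\nu}$ for the second component of $r\in\RR$. For infinite $\nu$,
\begin{equation}\label{eq:size}
\PP_{\leq\nu}\subseteq H(\nu^+),\qquad|\PP_{\leq\nu}|\leq\nu^+,\qquad\RR_{>\nu}\text{ is }\nu^{++}\text{-closed}.
\end{equation}
Upper bounds are found coordinatewise, on the union of the domains; a union of fewer than $\mu$ nonstationary subsets of an inaccessible $\mu$ is nonstationary. In particular $\RR=\RR_{>\omega}$ is $\omega_2$-closed, so $(*)$ applies to it.

\begin{lemma}\label{lem:stage}
Let $U$ be a normal measure on $\kappa$. The part of $j_U(\PP)$ below $\kappa$ is $\PP$. The summands of its factor at $\kappa$ are $\Coll(\kappa,\kappa^+)$ and the posets $\QQ^s$ with $U_s=U$.
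\end{lemma}

\begin{proof}
The first statement holds because $V_{\kappa+1}\subseteq M_U$. The restriction of $j_U(S,<_S)$ to $\kappa$ is $(S,<_S)$, and $o(\kappa)^{M_U}=o(U)$. Hence $[\nu\mapsto S(\nu)]_U=\{s\in S\mid U_s=U\}$. For $s$ in this set, the summand labelled $s$ is $[\nu\mapsto\QQ^s_\nu]_U=\QQ^s$.
\end{proof}

\subsection{Fusion}

Fix a large regular $\chi$. Call $N\prec H(\chi)$ \emph{suitable} if $|N|=\kappa$, ${}^{<\kappa}N\subseteq N$, and $\kappa,\RR\in N$. In this case $V_\kappa\subseteq N$, and $\delta_N=N\cap\kappa^+$ belongs to $\Gamma$.

For every $x\in H(\chi)$ and $b\in B$ there is a suitable $N$ with $x\in N$ and $h(\delta_N)=b$. To see this, take a continuous chain $\la N_\xi\mid\xi<\kappa^+\ra$ of elementary submodels of size $\kappa$, with $x,\kappa,\RR\in N_0$ and $\{\xi\}\cup{}^{<\kappa}N_\xi\subseteq N_{\xi+1}$. Then $N_\delta\cap\kappa^+=\delta$ for club many $\delta$, and one such $\delta$ lies in $h^{-1}\{b\}$.

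\begin{lemma}\label{lem:fusion}
Let $N$ be suitable and $(p,q)\in\RR\cap N$, and suppose that $h(\delta_N)(s)\sqsubseteq q(s)$ for all $s\in S$. For each $\nu<\kappa$, let $D_\nu\in N$ be a dense subset of $\RR_{>\nu}$. Then there are $r\geq(p,q)$ and a club $Z\subseteq\kappa$ such that, for every $\nu\in Z$, $r_{>\nu}$ extends a member of $D_\nu\cap N$.
\end{lemma}

\begin{proof}
Let $\delta=\delta_N$, and let $\la\delta_i\mid i<\kappa\ra$ be cofinal in $\delta$. We construct, for $i<\kappa$, increasing conditions $r_i=(p_i,q_i)\in N$, decreasing clubs $Z_i\in N$ of $\kappa$, and a continuous strictly increasing sequence of infinite ordinals $\nu_i\in Z_i$, such that
\begin{enumerate}
\item[(a)] $Z_i\cap\dom(p_i)=\emptyset$;
\item[(b)] $p_l\uhr(\nu_i+1)=p_i\uhr(\nu_i+1)$ whenever $i<l$;
\item[(c)] $(r_{i+1})_{>\nu_i}\in D_{\nu_i}$, and $\max q_{i+1}(s)>\delta_i$ for all $s\in S$.
\end{enumerate}
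These requirements imply that no $\nu_i$ is in the domain of any $p_l$. Every proper initial segment of the construction belongs to $N$, so each choice below can be made in $N$.

Begin with $r_0=(p,q)$, and with $Z_0$ and $\nu_0$ as required. Given $r_i$, extend its component in $\RR_{>\nu_i}$ so as to satisfy (c), and leave the other component unchanged. This gives $r_{i+1}$. Then choose $Z_{i+1}\subseteq Z_i$ satisfying (a), and $\nu_{i+1}\in Z_{i+1}$ above $\nu_i$.

For a limit $l\leq\kappa$, put $\nu_l=\sup_{i<l}\nu_i$ and $\bar p_l=\bigcup_{i<l}p_i\uhr\nu_i$. This is a condition in $\PP$: below any $\mu<\nu_l$ it agrees with some $p_i$, and its domain is a subset of $\nu_l$ missing the club $\{\nu_i\mid i<l\}$. If $l<\kappa$, let $Z_l=\bigcap_{i<l}Z_i$. Then $\nu_l\in Z_l$, so $\nu_l\notin\dom(p_i)$ for $i<l$. Since $l\leq\nu_l$, (\ref{eq:size}) gives an upper bound for the conditions $(r_i)_{>\nu_l}$, $i<l$, on the union of their domains. Let $r_l$ consist of $\bar p_l$ and this upper bound.

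At the end, put
\[q^*(s)=\bigcup_{i<\kappa}q_i(s)\cup\{\delta\}\qquad(s\in S).\]
Each $q_i(s)$ is in $N$, hence is a subset of $\delta$. By (c) their union is cofinal in $\delta$, so $q^*(s)$ is closed. The only new requirement for membership in $\TT_s$ is the one at $\delta$, and it holds because $h(\delta)(s)\sqsubseteq q(s)\sqsubseteq q^*(s)$. Thus $r=(\bar p_\kappa,q^*)$ is a condition extending every $r_i$, and we may take $Z=\{\nu_i\mid i<\kappa\}$.
\end{proof}

Let $G\times H\subseteq\PP\times\QQ$ be generic over $V$, and let $V^*=V[G\times H]$. Let $H^s$ be the projection of $H$ to $\QQ^s$, and let $C_s=\bigcup_{q\in H}q(s)$. The symbols $\kappa^+$ and $\Gamma$ keep their meaning from $V$.

\begin{definition}[Codes]
A \emph{code} for a set $X\subseteq\kappa$ in $V^*$ is a sequence $\vec A=\la A_\nu\mid\nu<\kappa\ra\in V$, with $A_\nu\subseteq\PP_{\leq\nu}$, such that
\[\nu\in X\iff G\cap A_\nu\neq\emptyset\]
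for all $\nu$ in some club subset of $\kappa$.
\end{definition}

\begin{lemma}\label{lem:extension}\hfill
\begin{enumerate}
\item If $\la D_\nu\mid\nu<\kappa\ra\in V$ and each $D_\nu$ is dense open in $\RR_{>\nu}$, then there are $r\in G\times H$ and a club $Z\subseteq\kappa$ in $V$ such that $r_{>\nu}\in D_\nu$ for all $\nu\in Z$.
\item Every $X\subseteq\kappa$ in $V^*$ has a code.
\item In $V^*$, $\kappa^+$ is regular and $h^{-1}\{b\}$ is stationary for every $b\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Given $(p,q)\in\RR$, apply Lemma \ref{lem:fusion} to a suitable $N$ which contains $(p,q)$ and the sequence, and has $h(\delta_N)=q$. This shows that the conditions $r$ for which there is such a club are dense.

For the other two parts, say that $r\in\RR_{>\nu}$ \emph{reduces} an $\RR$-name $\dot\alpha$ for an ordinal if the set of $u\in\PP_{\leq\nu}$ such that $(u,r)$ decides $\dot\alpha$ is dense in $\PP_{\leq\nu}$. Given at most $\nu^+$ such names, the conditions reducing all of them form a dense open subset of $\RR_{>\nu}$. Indeed, by (\ref{eq:size}) we can run through all pairs $(u,\dot\alpha)$, each time extending $r$ so that $(u',r)$ decides $\dot\alpha$ for some $u'\geq u$.

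2. Let $\dot X$ be a name for $X$, and let $D_\nu$ be the set of conditions which reduce the truth value of ``$\nu\in\dot X$''. Take $r$ and $Z$ from part 1. The sets $A_\nu=\{u\in\PP_{\leq\nu}\mid(u,r_{>\nu})\force\nu\in\dot X\}$ form a code for $X$, as witnessed by $Z$.

3. Let $b\in H$. It suffices to show that for every $f:\kappa^+\to\kappa^+$ in $V^*$ there is $\delta\in h^{-1}\{b\}$ with $f[\delta]\subseteq\delta$. Let $\dot f$ be a name for such a function, and let $(p,q)$ be any condition with $q\geq b$. Take a suitable $N$ containing $\dot f$ and $(p,q)$, with $h(\delta_N)=b$. Let $\delta=\delta_N$, and fix a surjection $e:\kappa\to\delta$.

Let $D_\nu$ be the set of conditions in $\RR_{>\nu}$ which reduce $\dot f(\xi)$ for all $\xi\in e[\nu]$. Since $e[\nu]\in N$, we have $D_\nu\in N$. Let $r$ and $Z$ be given by Lemma \ref{lem:fusion}. For $\xi<\delta$, choose $\nu\in Z$ with $\xi\in e[\nu]$, and $r'\in D_\nu\cap N$ with $r'\leq r_{>\nu}$. As $\PP_{\leq\nu}\subseteq N$, every value of $\dot f(\xi)$ decided by a condition of the form $(u,r')$ lies in $N\cap\kappa^+=\delta$. Hence $r\force\dot f(\xi)<\delta$. So the conditions forcing the desired statement are dense above $(\emptyset,b)$.
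\end{proof}

The next lemma is the purpose of the coding: $V^*$ contains only one candidate for a generic filter on $\QQ^s$.

\begin{lemma}\label{lem:unique}
Let $K\in V^*$ be a filter on $\QQ^s$. Suppose that for every $\xi<\kappa^+$ there is $q\in K$ with $\max q(t)>\xi$ for all $t\leq_Ss$. Then $K=H^s$.
\end{lemma}

\begin{proof}
For $t\leq_Ss$, the set $Y_t=\bigcup_{q\in K}q(t)$ is a club in $\kappa^+$. Let $b\in H$. By Lemma \ref{lem:extension}(3) there is $\delta\in\bigcap_{t\leq_Ss}Y_t$ with $h(\delta)=b$. Take $q\in K$ all of whose coordinates reach above $\delta$. For each $t\leq_S s$ we have $\delta\in q(t)$, so $b(t)\sqsubseteq q(t)$ by the definition of $\TT_t$. Thus the projection of $b$ to $\QQ^s$ is in $K$. We have shown that $H^s\subseteq K$, and equality follows since a generic filter is maximal.
\end{proof}

\subsection{The Normal Measures in $V^*$}

For $s\in S$, let
\[G^s=G\cup\bigl\{p\cup\{\la\kappa,(s,q)\ra\}\bigm| p\in G,\ q\in H^s\bigr\}.\]
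By Lemma \ref{lem:stage}, this is a filter on $j_{U_s}(\PP)_{\leq\kappa}$ which is generic over $V$, and hence over $M_{U_s}$. It is a copy of $G\times H^s$ from which the label $s$ can be read.

\begin{proposition}\label{prop:exist}
For every $s\in S$ there is a normal measure $W_s$ on $\kappa$ in $V^*$ with the following properties.
\begin{enumerate}
\item $j_{W_s}$ extends $j_{U_s}$, and $j_{W_s}(G)\cap j_{U_s}(\PP)_{\leq\kappa}=G^s$.
\item $M_{U_s}[G^s]\subseteq M_{W_s}$, and these two models have the same subsets of $\kappa^+$.
\item If $\vec A$ is a code for $X$, then $X\in W_s$ if and only if $G^s\cap[\vec A]_{U_s}\neq\emptyset$.
\end{enumerate}
In particular, the measures $W_s$ are pairwise distinct.
\end{proposition}

\begin{proof}
Write $j:V\to M$ for the ultrapower by $U_s$, and factor $j(\RR)$ as $j(\PP)_{\leq\kappa}\times j(\RR)_{>\kappa}$. Let $J$ be the filter on the second factor generated by $\{j(r)_{>\kappa}\mid r\in G\times H\}$. A dense open subset of this factor in $M$ has the form $[\nu\mapsto D_\nu]_{U_s}$, with each $D_\nu$ dense open in $\RR_{>\nu}$. By Lemma \ref{lem:extension}(1), it contains $j(r)_{>\kappa}$ for some $r\in G\times H$. So $J$ is generic over $M$. By (\ref{eq:size}) in $M$ and Fact \ref{fact:easton}, $G^s\times J$ is generic over $M$, and every subset of $\kappa^+$ in $M[G^s\times J]$ lies in $M[G^s]$.

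For $p\in\PP$ we have $j(p)\uhr(\kappa+1)=p$, because $\dom(p)$ is nonstationary. Hence $j[G\times H]\subseteq G^s\times J$, and in $V^*$ we can lift $j$ to
\[j^*:V^*\to M[G^s\times J].\]
Let $W_s=\{X\subseteq\kappa\mid\kappa\in j^*(X)\}$. Every element of the target model is the interpretation of a name $j(f)(\kappa)$, and so equals $j^*(\nu\mapsto f(\nu)_{G\times H})(\kappa)$. Therefore $j^*$ is the ultrapower embedding by $W_s$, which proves 1 and 2. For 3, apply $j^*$ to the equivalence in the definition of a code, and evaluate at $\kappa$.
\end{proof}

\begin{proposition}\label{prop:all}
Every normal measure $W$ on $\kappa$ in $V^*$ equals $W_s$ for some $s\in S$.
\end{proposition}

\begin{proof}
By $(*)$, $U=W\cap V$ is a normal measure in $V$, and $M=j_W(V)$ is contained in $V$. Let $k:M_U\to M$ be the factor map of Fact \ref{fact:factor}. Since $k$ fixes the subsets of $H(\kappa^+)$, we have
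\[j_W(\PP)_{\leq\kappa}=j_U(\PP)_{\leq\kappa},\qquad\text{and}\qquad j_W(\vec A)(\kappa)=[\vec A]_U\ \text{ for every code }\vec A.\]

Let $G'=j_W(G)\cap j_U(\PP)_{\leq\kappa}$, a filter which is generic over $M$. Its part below $\kappa$ contains $j_W(p)\uhr\kappa=p$ for every $p\in G$, so this part is $G$. At coordinate $\kappa$, it gives an $M$-generic filter $K\in V^*$ on one of the summands listed in Lemma \ref{lem:stage}. That summand is not $\Coll(\kappa,\kappa^+)$, because $\kappa^+$ is regular in $V^*$. So its label is some $s$ with $U_s=U$, and $K$ is a filter on $\QQ^s$. By Lemma \ref{lem:unique}, $K=H^s$. Hence $G'=G^s$.

Now let $X\subseteq\kappa$ be in $V^*$, and let $\vec A$ be a code for it. Then
\[X\in W\iff j_W(G)\cap j_W(\vec A)(\kappa)\neq\emptyset\iff G^s\cap[\vec A]_{U_s}\neq\emptyset\iff X\in W_s.\qedhere\]
\end{proof}

\subsection{The Mitchell Order in $V^*$}

\begin{proposition}\label{prop:order}
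For $s,t\in S$, $W_s\mo W_t$ if and only if $s<_St$.
\end{proposition}

\begin{proof}
Suppose that $s<_St$. Then $U_s\in M_{U_t}$. By Fact \ref{fact:compute}, $M_{U_t}$ contains the map $\vec A\mapsto[\vec A]_{U_s}$, defined on all sequences $\vec A\in V$ with $A_\nu\subseteq\PP_{\leq\nu}$. So $M_{W_t}$ contains this map. It also contains $G^t$, and therefore $G$ and $G^s$, since $H^s$ is a projection of $H^t$. Finally, $M_{W_t}$ contains all subsets of $\kappa$ from $V^*$, so it knows which sequences are codes for which sets. By Lemma \ref{lem:extension}(2) and Proposition \ref{prop:exist}(3), $W_s$ can be defined in $M_{W_t}$.

Suppose now that $W_s\mo W_t$. Then $s\neq t$. By Proposition \ref{prop:exist}(1), $G^s=[\nu\mapsto G\cap\PP_{\leq\nu}]_{W_s}$. Thus Fact \ref{fact:compute}, applied in $V^*$, gives $G^s\in M_{W_t}$, and so $C_s\in M_{W_t}$. By Proposition \ref{prop:exist}(2),
\[C_s\in M_{U_t}[G^t]\subseteq V[G\times H^t].\]
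If $s\not\leq_St$, then $\PP\times\QQ^t\times\TT_s$ is a factor of $\RR$, and so $C_s$ is $\TT_s$-generic over $V[G\times H^t]$. Every condition in $\TT_s$ has incompatible extensions, so $C_s$ cannot belong to that model. Hence $s<_St$.
\end{proof}

By Propositions \ref{prop:exist}, \ref{prop:all} and \ref{prop:order}, the map $s\mapsto W_s$ is an isomorphism from $(S,<_S)$ onto $\mo(\kappa)^{V^*}$. This proves Theorem \ref{thm:main}.\qed

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{thm:BN}]
A core model $L[E]$ satisfies $\GCH$ \cite{Steel}, and its normal measures on any cardinal are linearly ordered by $\mo$. The latter is a standard consequence of comparison; see \cite{Mitchell} for sequences of measures and \cite{Goldberg} for the general argument. We may assume that $S\neq\emptyset$. Since $\rank(S,<_S)<\kappa^+$, Theorem \ref{thm:main} applies once we check that $o(\kappa)\geq\kappa^+$.

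The first extender of the given sequence yields $j:V\to M$ with critical point $\kappa$ and $V_{\kappa+2}\subseteq M$. All normal measures on $\kappa$ are in $M$, so $o(\kappa)^M=o(\kappa)$ by Fact \ref{fact:compute}. Let $U$ and $k$ be as in Fact \ref{fact:factor}. Then
\[k(o(U))=k\bigl(o(\kappa)^{M_U}\bigr)=o(\kappa)>o(U).\]
As $k$ fixes every ordinal below $\kappa^+$, we get $o(\kappa)>o(U)\geq\kappa^+$.
\end{proof}

Questions 2 and 3 of \cite{BN2} ask for the consistency strength of realizing three orders of rank $2$, and whether the first two of them require overlapping extenders. The order $R_{2,2}$ is a disjoint union of two chains of length $2$. The order $S_{\omega,2}$ has points $x_n,y_n$ for $n<\omega$, with $x_m<y_n$ exactly when $m\geq n$. The order $S_{2,2}$ is its restriction to $\{x_0,x_1,y_0,y_1\}$.

\begin{corollary}
Let $S$ be one of $R_{2,2}$, $S_{\omega,2}$ and $S_{2,2}$. The existence of a cardinal $\kappa$ with $\mo(\kappa)\cong S$ is equiconsistent with the existence of a cardinal $\kappa$ with $o(\kappa)\geq2$.
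\end{corollary}

\begin{proof}
If $\mo(\kappa)\cong S$, then $o(\kappa)=2$. Conversely, if $o(\kappa)\geq2$, then by \cite{Mitchell} there is an inner model of $\GCH$ in which $\mo(\kappa)$ is linear and $o(\kappa)\geq2$. Apply Theorem \ref{thm:main} over that model.
\end{proof}

\section{Open Questions}\label{sec:open}

The bound $|S|\leq\kappa$ ensures that $S$ belongs to every normal ultrapower, and that the single function $\nu\mapsto S\cap\nu$ represents it in all of them. Our argument therefore leaves the first question of \cite{BN2} unanswered.

\medskip
\noindent\textbf{Question 1.} Can every well-founded order of size $\kappa^+$ be realized as $\mo(\kappa)$?

\medskip
\noindent We used linearity to single out the measures $U_s$ by their ranks, and to place $h$ in every ultrapower.

\medskip
\noindent\textbf{Question 2.} Does Theorem \ref{thm:main} hold without the assumption that $\mo(\kappa)$ is linear in the ground model?

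\end{document}
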